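\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\HG}{\operatorname{HG}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Connected Non-Uniform Hypergraphs\\ and the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Panafieu counted connected non-uniform hypergraphs of fixed excess and deduced the structure of random hypergraphs in the critical window. We find the asymptotic number of connected hypergraphs with prescribed edge sizes, with no assumption on the sizes or on the excess. As in his model, vertices and edges may be repeated. For simple hypergraphs, we obtain an extension of the formulas known in the uniform case. We then show that his description of the critical window holds for edge sizes that vary with the number of vertices, under a Lindeberg condition. Finally, from the end of the window up to any linear excess, we prove that the complex component is unique and that its order and excess satisfy a joint local limit theorem.
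\end{abstract}

\section{Introduction}

The sharpest descriptions of the phase transition of Erd\H{o}s and R\'enyi~\cite{ER} rest on the enumeration of connected graphs. Wright's results for fixed excess~\cite{W} lead to the structure of the critical window~\cite{JKLP}. The formula of Bender, Canfield and McKay~\cite{BCM} covers unbounded excess, and is closely tied to the local limit law of the giant component~\cite{PW}.

For hypergraphs whose edges all have the same fixed size, this programme is complete. Karo\'nski and \L{}uczak~\cite{KL} treated small excess, and Behrisch, Coja-Oghlan and Kang~\cite{BCK} linear excess. Bollob\'as and Riordan~\cite{BR1,BR2} settled the remaining sparse and dense ranges; see also~\cite{SW}.

Less is known when the sizes vary. De Panafieu~\cite{dP} gives a weight $\omega_t$ to the edges of size $t$. For fixed aperiodic weights, he counts connected hypergraphs of fixed excess, and finds the limit law of the numbers of components of each positive excess in the critical window \cite[Theorems 10 and 11]{dP}. He leaves open the enumeration for unbounded excess, and conjectures that the giant component is unique and of linear order. For models with independent edges, its order is known to first approximation~\cite{BJR}. For the related problem of connected multitype graphs with linear excess, Andreis and Veshaj~\cite{AV} recently found the exponential growth rate. We know of no asymptotic equivalent for connected non-uniform hypergraphs of unbounded excess.

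Our proof uses two earlier ideas. Following Coja-Oghlan, Moore and Sanwalani~\cite{CMS}, we view a connected hypergraph as the giant component of a larger one. Following van der Hofstad and Spencer~\cite{HS}, we encode it by a tilted walk whose two ends need separate care; see also~\cite{C,CS}. Here the walk is run from both ends, and an exact change of parameter gives the law of the gap where the two halves meet.

Section~\ref{s:model} presents the model and Section~\ref{s:walk} analyzes the walk. Section~\ref{s:large} contains the main result, Theorem~\ref{t:main}, whose only hypothesis is that the excess tends to infinity. Fixed excess is treated in Section~\ref{s:fixed}. Section~\ref{s:window} weakens the hypotheses of the critical window theorem of~\cite{dP}. In Section~\ref{s:giant} we answer the two questions of~\cite{dP} and describe the supercritical phase.

\section{Presentation of the Model}\label{s:model}

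Let $\dd=(d_1,\dots,d_m)$ be a list of integers $d_i\ge2$. We write $a=d-1$, $a_i=d_i-1$ and $l=\sum d_i$. Edge $i$ is a sequence of $d_i$ \emph{slots}. The random hypergraph $G(n,\dd)$ is obtained by filling the slots with independent uniform vertices of $\{1,\dots,n\}$. Its \emph{excess} is $k=\sum a_i-n$. Among its $n^l$ outcomes, $C(n,\dd)$ are connected. A component is \emph{complex} if its excess is positive. A hypergraph is \emph{simple} if no edge repeats a vertex and no two edges have the same vertex set.

In~\cite{dP}, the weights $(\omega_t)_{t\ge2}$ are bounded, nonnegative and not all zero. An outcome with $m_t$ edges of size $t$ counts for $\prod_t(\omega_t/t!)^{m_t}/m_t!$. Set
\[
\Omega(z)=\sum_t\omega_t\frac{z^t}{t!},\quad \Psi(z)=\Omega'(z)-\frac{\Omega(z)}z,\quad \tau\Omega''(\tau)=1,\quad\Lambda=\Psi(\tau).
\]
The random hypergraph $\HG_{n,k}$ is then $G(n,\dd)$, where the $m_t$ are independent Poisson variables of means $n\omega_t\zeta^{t-1}/t!$, conditioned on $\sum(t-1)m_t=n+k$. We take $\Psi(\zeta)=1+k/n$, which centres this sum.

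For $\theta>0$, put
\[
\xi=e^{-\theta},\quad\rho=1-\xi,\quad N=n/\rho,\quad x=N-n=\xi N .
\]
With $g(u)=\frac u2\coth\frac u2$ and $h(u)=u/(e^u-1)$, define
\[
\nu_d(\theta)=\frac{d\rho(1-\xi^{a})}{\theta(1-\xi^d)}=\frac{ad}{ag(\theta)+g(a\theta)},\qquad \nu=\sum_i\nu_{d_i},
\]
\[
\Delta=\frac1n\sum_i\nu_{d_i}\bigl(1-h(a_i\theta)\bigr),\qquad v=\xi\theta|\nu'(\theta)|,\qquad\mu=h(\theta)(\nu-n).
\]
The function $\nu$ decreases from $n+k$ to $0$. We have $g(u)-1\asymp\min(u,u^2)$ and $g'(u)\asymp1-h(u)\asymp\min(u,1)$. Hence $v\asymp x\rho^2\Delta$, and for bounded $\theta$
\begin{equation}\label{e:small}
a-\nu_d\asymp\theta|\nu_d'|\asymp\theta\nu_d(1-h(a\theta))\asymp\min(a\theta,a^2\theta^2).
\end{equation}
Multiplying $\theta$ by $1+o(1)$ multiplies $\nu_d$, $\nu_d'$ and $1-h(a\theta)$ by $1+o(1)$, uniformly in $d$. We also set
\[
c_d=N^d-x^d,\qquad b_d=\frac{dc_{d-1}}{c_d}=\frac{\theta\nu_d}n,\qquad F(x)=\frac{\prod_ic_{d_i}}{(x+1)\cdots(x+n)}.
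\]
Then $a/N\le b_d\le d/N$ and, for fixed $n$,
\begin{equation}\label{e:F}
x(\log F)'(x)=\mu+O(1).
\end{equation}

Asymptotic statements concern arbitrary sequences of parameters. They are therefore uniform, and we may pass to subsequences. We write $\lesssim$ for $O(\cdot)$, and $c,C$ for positive constants.

We use two classical tools. The \emph{ballot theorem}~\cite{T} concerns $\ell$ exchangeable nonnegative integers with partial sums $S_w$. It states that, given $S_\ell$, the probability that $S_w<w$ for all $1\le w\le\ell$ is $(1-S_\ell/\ell)_+$. The \emph{H\'ajek--R\'enyi inequality} states that a martingale $M$ started at $0$ satisfies $\EE\max_tM_t^2/f_t^2\lesssim\sum_t\EE(M_t-M_{t-1})^2/f_t^2$ for any positive nondecreasing $f$. After symmetrization with random signs, it gives for independent pairs $(V_i,U_i)$
\begin{equation}\label{e:max}
\EE\sup_u\frac1{f(u)^2}\Bigl(\sum_i\bigl(V_i\one_{U_i\le u}-\EE V_i\one_{U_i\le u}\bigr)\Bigr)^2\lesssim\sum_i\EE\frac{V_i^2}{f(U_i)^2}.
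\end{equation}

\section{A Two-Sided Exploration}\label{s:walk}

A \emph{system} consists of $n$, $x$, an integer $A_0\ge1$ and a list of sizes. Write $y_t=N-t$, and abbreviate $c_{d_i},b_{d_i}$ to $c_i,b_i$. Independently, edge $i$ receives a position $Y_i\in(x,N]$ with density $d_iy^{a_i}/c_i$. It is \emph{found} at the step $T_i=t$ such that $y_t<Y_i\le y_{t-1}$, and it brings $Z_i\sim\Bin(a_i,y_t/Y_i)$ particles. Thus
\begin{equation}\label{e:TZ}
\PP(T_i=t,Z_i=z)=\binom{d_i}z\frac{y_t^z}{c_i}\qquad(0\le z\le a_i).
\end{equation}
Let $I_t=\sum_{T_i=t}Z_i$. Given these variables, we run two independent chains up to a meeting time $s=n-r$.
\begin{itemize}
\item The \emph{forward chain} is $A_t=\Bin(A_{t-1}-1,y_t/y_{t-1})+I_t$ for $1\le t\le s$. It dies if it reaches $0$.
\item The \emph{backward chain} starts at $B_n=0$. At a step $t>s$, it dies if $B_t<I_t$. Otherwise $B_{t-1}$ is a sum of $B_t-I_t+1$ independent geometric variables on $\{1,2,\dots\}$ with parameter $y_t/y_{t-1}$.
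\end{itemize}
Let $\mathcal B$ be the event that the backward chain survives, and $\mathcal S$ the event that both do. Put $J=A_s-B_s$ and $p=1-\xi^{A_0}$.

\begin{lemma}\label{l:exact}
Take $A_0=d_1$ and the sizes $d_2,\dots,d_m$. There are numbers $C_j$ independent of $x$, with $C_0=C(n,\dd)$, such that
\[
\PP(\mathcal S,J=j)=\frac{C_j\,p\,x\,y_s^{j-1}}{n!\,F(x)}.
\]
\end{lemma}

\begin{proof}
Explore a connected outcome, starting with the slots of edge $1$ active. At step $t$, select the first active slot in a fixed order, and remove all slots that hold the same vertex. An edge is found when it first loses a slot, and its $Z_i$ remaining slots become active. The outcome is determined by the order in which the vertices appear and by the sets of removed slots. If $A_t$ counts the active slots, then
\[
C(n,\dd)=n!\sum\prod_{i\ge2}\binom{d_i}{Z_i}\prod_{t=1}^n\binom{A_{t-1}-1}{A_t-I_t},
\]
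where the sum runs over $(T_i,Z_i)$ and the sequences with $A_t>0$ for $t<n$ and $A_n=0$. Define $C_j$ by the same sum, with a sequence $A$ for the steps $t\le s$ and a sequence $B$ for the others, such that $A_s-B_s=j$.

A forward step has probability $\binom{A_{t-1}-1}{A_t-I_t}y_t^{A_t-I_t}y_{t-1}^{1-A_{t-1}}$. A backward step has the same expression in $B$, times $y_t/y_{t-1}$. After multiplication by~\eqref{e:TZ}, the powers telescope.
\end{proof}

For any system, set $\pi_i=d_ix^{a_i}/c_i$, $\lambda=\sum a_i\pi_i$ and
\[
\alpha(u)=\frac{A_0}N+\sum_ib_i\frac{1-e^{-a_iu}}{1-e^{-a_i\theta}}-u .
\]
This function is concave, with $\alpha'(u)=\sum a_i\pi_ie^{a_i(\theta-u)}-1$. A sequence of systems is \emph{balanced with slope $\Delta$} if
\[
\kappa:=x\rho^2\Delta\to\infty,\qquad1-\lambda\sim\Delta,\qquad\alpha(\theta)=o(\rho\Delta).
\]
Since $a_i\pi_i=b_ih(a_i\theta)/\theta$, we have $\theta(1-\lambda)+\alpha(\theta)=A_0/N+\sum b_i(1-h(a_i\theta))$. Balanced systems therefore satisfy, with absolute constants,
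\begin{gather}
\frac{A_0}N+\sum_ib_i\min(a_i\theta,1)\asymp\theta\Delta,\label{e:E1}\\
\sum_ia_i^2\pi_ie^{a_i\theta/2}\lesssim\Delta/\theta.\label{e:E2}
\end{gather}
From now on, $r\asymp x\rho$ and $r\le c_0x\rho$ for a small absolute constant $c_0$. By~\eqref{e:E2}, for $w\le r$,
\begin{equation}\label{e:E3}
\sum_ia_i\pi_i(1+w/x)^{a_i}\le\lambda+O\Bigl(\frac{\Delta w}{x\theta}\Bigr)\le1-\frac{3\Delta}4 .
\end{equation}
Let $R_w=w-\sum a_i\one_{T_i>n-w}$, and let $\mathcal D$ be the event that $R_w\le\Delta w/2$ for some $w\in[r/2,r]$.

\begin{lemma}\label{l:back}
In balanced systems, $\PP(\mathcal B)\sim\Delta$ and $\PP(\mathcal D)\le e^{-c\kappa}$. If $\mathcal E$ is $\mathcal D$, or is determined by the forward chain, then
\[
\PP(\mathcal B\cap\mathcal E)\lesssim\Delta\bigl(\PP(\mathcal E)^{1/2}+1/\kappa\bigr).
\]
The bound $\PP(\mathcal B)\lesssim\Delta$ requires only $\kappa\to\infty$, $|1-\lambda|\lesssim\Delta\lesssim1$ and~\eqref{e:E2}.
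\end{lemma}

\begin{proof}
The probability $\pi_i(w)=\PP(T_i=n+1-w)$ increases with $w$. It lies between $\pi_i$ and $\pi_i(1+w/x)^{a_i}$, and $r\pi_i(r)\le r/(n-r)\le1/2$. Call \emph{birth} a geometric variable larger than $1$, or an edge with $Z_i<a_i$. While the chain lives, $B_{n-w}\ge R_w$, with equality until the first birth. Let $\mathcal G_w$ be the event that $R_1,\dots,R_w$ are positive. Then $\mathcal G_r\subset\mathcal B$.

\emph{Upper bounds.} Let $\ell\le r/2$. We may declare edge $i$ \emph{flat} with probability $\ell\pi_i$, in such a way that flat edges are found uniformly in the last $\ell$ steps. Counting only flat edges gives a walk $R'\ge R$, with $\EE R'_\ell=\ell(1-\lambda)$ and $\Var R'_\ell\lesssim\ell\Delta/\rho$. The ballot theorem gives
\begin{equation}\label{e:ballot}
\PP(\mathcal G_\ell\cap\mathcal E)\le\EE[(R'_\ell)_+;\mathcal E]/\ell
\end{equation}
whenever $\mathcal E$ does not depend on where the flat edges are found. In the same way, $\EE[R_\ell;\mathcal G_\ell]\le\EE(R'_\ell)^2/\ell\lesssim\Delta^2\ell+\Delta/\rho$.

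Given the first $w-1$ backward steps, with $\mathcal G_{w-1}$ and no birth, the next step has a birth with probability $\lesssim(R_{w-1}+1)/x$. Take $\ell=\lceil K/(\rho\Delta)\rceil$ with $1\le K\le\kappa^{1/4}$. Summing over $w$,
\[
\PP(\mathcal B\setminus\mathcal G_\ell)\lesssim(1+\Delta^2\ell^2+\Delta\ell/\rho)/x\lesssim K^2\Delta/\kappa .
\]
With $K=1$, the Cauchy--Schwarz inequality in~\eqref{e:ballot} proves the last two assertions. With $K=\kappa^{1/4}$, we have $\Var(R'_\ell/\ell)=o(\Delta^2)$, so $\PP(\mathcal B)\le(1+o(1))\Delta$.

\emph{Lower bound.} For $j\le r$, raising all $\pi_i(w)$ with $w\le j$ to $\pi_i(j)$ gives an exchangeable walk $R''\le R$. For $j=\ell$ and $K=\kappa^{1/4}$, the ballot theorem and~\eqref{e:E3} give $\PP(\mathcal G_\ell)\ge1-\sum a_i\pi_i(\ell)\sim\Delta$.

For $j=r$, the process $R''_w/w$ is a reverse martingale with mean at least $3\Delta/4$. Apply Doob's inequality to $\exp(-zw_0R''_w/w)$ with $z=c\rho$. By~\eqref{e:E2},
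\[
\PP\bigl(\exists w\in[w_0,r]:R_w\le\Delta w/2\bigr)\le e^{-zw_0\Delta/4+Cz^2w_0\Delta/\theta}\le e^{-c'\rho\Delta w_0}.
\]
The choice $w_0=\lceil r/2\rceil$ bounds $\PP(\mathcal D)$. The choice $w_0=\ell$, inserted in~\eqref{e:ballot}, gives $\PP(\mathcal G_\ell\setminus\mathcal G_r)=o(\Delta)$.
\end{proof}

\begin{lemma}\label{l:forw}
In balanced systems with $\theta A_0\to\infty$, the forward chain survives with high probability.
\end{lemma}

\begin{proof}
Put $u_t=\log(N/y_t)$ and $U_i=\log(N/Y_i)$. Then $U_i$ is exponential of rate $d_i$, conditioned to be less than $\theta$. Define
\[
W_i(u)=\frac{a_i}{Y_i}\one_{U_i\le u},\qquad L(u)=\frac{A_0}N+\sum_iW_i(u)-u ,
\]
so that $\EE L=\alpha$. Let $\vartheta=\min(\theta,8)\asymp\rho$, $u_*=\vartheta/16$ and $f(u)=A_0/N+\theta\Delta u/\vartheta$. The quantity $\eta=1/(\rho A_0+\theta\Delta)$ tends to $0$, because $\Delta\to1$ if $\theta\to\infty$. By concavity, for $u\le\theta/2$,
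\begin{equation}\label{e:tanh}
\EE W_i(u)\ge\frac{b_iu}\theta\Bigl(1+\tanh\frac{a_i\theta}4\Bigr).
\end{equation}
Call edge $i$ \emph{light} if $d_i\theta<16$, and \emph{heavy} otherwise.

\emph{The process $L$ before $u_*$.} If there are light edges, then $\vartheta=\theta<8$. For them, $U_i$ has density $O(1/\theta)$, and $\sum_{\rm light}a_i^2\lesssim N\Delta$ by~\eqref{e:E1}. The right side of~\eqref{e:max} is thus
\[
\lesssim\frac\Delta{N\theta}\int_0^\infty\frac{du}{f(u)^2}=\frac1{\theta A_0}.
\]
So with high probability the light part of $L$ stays within $o(f)$ of its mean.

Let $\beta=\sum_{\rm heavy}b_i\lesssim\theta\Delta$. For a heavy edge and $u\le u_*$, we have $\PP(U_i\le u)\ge d_iu/(1+d_iu)$. Hence $w_i=4b_iu/(\vartheta\,\PP(U_i\le u))$ is at most $a_i/N$. The heavy part of $L(u)$ therefore dominates $\sum w_i\one_{U_i\le u}$, which has mean $4\beta u/\vartheta$ and variance at most $16\beta u/(N\vartheta^2)$. Over the points $u=2^j/N$, $j\ge0$, these variances divided by $f(u)^2$ sum to $O(\eta)$. By Chebyshev's inequality and monotonicity, with high probability the heavy part is at least $2\beta u_t/\vartheta-o(f(u_t))$ for all $u_t\le u_*$.

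We have $\sum b_i=\theta+\alpha(\theta)-A_0/N$. With~\eqref{e:tanh} and~\eqref{e:E1}, the two parts give $L(u_t)\ge cf(u_t)$ for all $u_t\le u_*$. Moreover $L\lesssim\theta\Delta$ on $[0,u_*]$, since the heavy part is $O(\beta)$ and $\alpha(u)\le\alpha(\theta)+(1-\lambda)(\theta-u)$.

\emph{The process $L$ after $u_*$.} By~\eqref{e:max},
\[
\EE\sup_{u\ge u_*}(L-\alpha)^2\lesssim\sum_i\Bigl(\Var W_i(u_*)+\EE[a_i^2/Y_i^2;U_i>u_*]\Bigr).
\]
The light edges contribute $O(\Delta/N)$. A heavy edge contributes
\[
\lesssim\frac{a_i^2}{N^2}\Bigl(e^{-d_iu_*}+\frac1{d_i^2}+d_i\int_{u_*}^\theta e^{(2-d_i)u}du\Bigr)\lesssim\frac{1+\theta}{(N\vartheta)^2},
\]
and there are $O(N\vartheta\beta)$ of them. The total is $\lesssim(1+\theta)^2\Delta/N\lesssim(\rho\Delta)^2/\kappa$. Now $\alpha(u_*)\gtrsim\rho\Delta$ by~\eqref{e:tanh} and~\eqref{e:E1}, and $\alpha(u_s)\gtrsim\rho\Delta$ by~\eqref{e:E3}. By concavity, with high probability $L\ge c\rho\Delta$ on $[u_*,u_s]$, and $L(u)\lesssim\Delta(\theta-u+\rho)$ on $[0,\theta]$.

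\emph{The chain.} Condition on positions for which all these bounds hold. Up to and including the time of death,
\[
A_t/y_t=L(u_t)+M_t+\Bigl(u_t-\sum_{j<t}1/y_j\Bigr),
\]
where $M$ is a martingale and the last term lies in $[0,\rho/x]$. Stop $M$ when $|M_t|$ exceeds half of the above lower bound on $L(u_t)$. The chain cannot die earlier. Until then, the conditional variance of $M_t-M_{t-1}$ is at most
\[
\frac1{y_t^2}\Bigl(\frac{A_{t-1}}{y_{t-1}}+\sum_{T_i=t}\frac{a_i}{Y_i}\Bigr)\lesssim\frac{\Delta(\theta-u_t+\rho)}{y_t^2}.
\]
By the H\'ajek--R\'enyi inequality, the probability of stopping before $u_*$ is $\lesssim\sum_{t\ge1}\theta\Delta/(A_0+\theta\Delta t/\vartheta)^2\lesssim\eta$. The variances sum to $O(\Delta\rho^2/x)$, so by Doob's inequality the probability of stopping later is $O(1/\kappa)$.
\end{proof}

\begin{lemma}\label{l:surv}
Consider balanced systems in which either $\theta A_0\to\infty$, or $\theta A_0$ and $\theta\max d_i$ are bounded. Then
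\[
\PP(\mathcal S)\sim p\Delta,\qquad\PP(\mathcal S\cap\mathcal D)=o(p\Delta/\sqrt\kappa).
\]
\end{lemma}

\begin{proof}
The first case follows from Lemmas~\ref{l:back} and~\ref{l:forw}. In the second case,
\[
x\asymp N\asymp n/\theta,\qquad\theta\Delta\asymp\kappa/n,\qquad\sum a_i^2\lesssim N\Delta .
\]
If the chain is alive after $t$ steps, its future is the system formed by $n-t$, $x$, $A_t$ and the edges not yet found. We index the parameters of that system by $t$, and write $\bar\alpha_t=\alpha_t(\theta_t)$.

Let $K=\sqrt{\log\kappa}$ and $\epsilon=\kappa^{-1/4}$. Choose $\eta\to0$ with $\eta\ge1/K$ and $\bar\alpha_0=o(\eta\theta\Delta)$. Let $\sigma$ be the first time at which $A_t=0$, or $A_t\ge K/\theta$, or
\begin{equation}\label{e:exc}
t\ge\epsilon n\quad\text{or}\quad|\lambda_t-\lambda|>\epsilon\Delta\quad\text{or}\quad|\bar\alpha_t-\bar\alpha_0|>\epsilon\theta\Delta .
\end{equation}
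Let $\mathcal X$ be the event that~\eqref{e:exc} holds at $\sigma$.

Take $t<\sigma$ and $\theta'=(1\pm\eta)\theta$. Given the past,
\[
\EE e^{-\theta'(A_{t+1}-A_t)}=e^{\theta'}\Bigl(1+\frac{e^{\theta'}-1}{y_t}\Bigr)^{A_t-1}\prod_{T_i>t}(1-\psi_i),
\]
where
\[
\psi_i=\EE[1-e^{-\theta'Z_i};T_i=t+1]=b_{i,t}\frac{1-e^{-a_i\theta'}}{1-e^{-a_i\theta_t}}\bigl(1+O(1/n)\bigr).
\]
As $\sum\psi_i\lesssim\theta$ and $\sum\psi_i^2\lesssim\Delta/N$, the logarithm of this expectation is $-\alpha_t(\theta')+O(K/n)$. We have $\theta_t=\theta(1+O(\epsilon))$ and $|\alpha_t''|\lesssim\Delta/\theta$. By Taylor's formula at $\theta_t$, the logarithm equals $\pm\eta\theta\Delta(1+o(1))$. Optional stopping yields
\begin{multline*}
1-e^{-(1-\eta)\theta A_0}+c\eta\theta\Delta e^{-K}\EE\sigma\le\EE\bigl(1-e^{-(1-\eta)\theta A_\sigma}\bigr)\\
\le\EE\bigl(1-e^{-(1+\eta)\theta A_\sigma}\bigr)\le1-e^{-(1+\eta)\theta A_0}.
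\end{multline*}
Hence $\EE\sigma\lesssim e^Kpn/\kappa$, and the two middle terms are $p(1+O(\eta))$.

The process $\lambda_t$ is a martingale. So is $\bar\alpha_t$, up to a total drift $O(1/x)$, because $b_{i,t}=\EE[a_i/Y_i\mid T_i>t]$. At each step, edge $i$ is found with probability $O(1/n)$. It then changes $\lambda_t$ by $O(a_i/n)$ and $\bar\alpha_t$ by $O(a_i/N)$. The binomial thinnings add $O(K/(\theta N^3))$ to the variance of the increment of $\bar\alpha_t$. Thus $\lambda_t/\Delta$ and $\bar\alpha_t/(\theta\Delta)$ have increments of variance $O(1/(\kappa n))$. The inequalities of Markov and Chebyshev now give
\[
\EE(\lambda_\sigma-\lambda)^2\lesssim e^Kp\Delta^2/\kappa^2,\qquad\PP(\mathcal X)\lesssim e^Kp\kappa^{-3/4}.
\]

It follows that $\{A_\sigma\ge K/\theta\}\setminus\mathcal X$ has probability $(1+o(1))p$. On this event, the remaining system is balanced with slope $\Delta$, and the first case applies. On $\mathcal X$, the numbers $\pi_i$ have at most doubled, so the last assertion of Lemma~\ref{l:back} applies with $\Delta+|\lambda_\sigma-\lambda|$ in place of $\Delta$. By the Cauchy--Schwarz inequality, $\PP(\mathcal S\cap\mathcal X)\lesssim e^Kp\Delta\kappa^{-3/4}=o(p\Delta/\sqrt\kappa)$.
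\end{proof}

\section{Connected Hypergraphs with Large Excess}\label{s:large}

We return to the notation of Section~\ref{s:model}. In the next lemma, $\theta$ is a free parameter.

\begin{lemma}\label{l:local}
If $v\to\infty$ and $\mu=O(\sqrt v)$, then
\[
C(n,\dd)\sim n!\,F(x)\,\Delta\,\frac{e^{-\mu^2/(2v)}}{\sqrt{2\pi v}}.
\]
\end{lemma}

\begin{proof}
Use the system of Lemma~\ref{l:exact}, with $d_1=\max d_i$ and $r=\lfloor c_0x\rho/2\rfloor$. We have $\kappa\asymp v$ and
\[
\alpha(\theta)=\frac\mu x+O\Bigl(\frac1N\Bigr),\qquad1-\lambda=\Delta-\frac\mu{x\theta}+O\Bigl(\frac1{N\theta^2}\Bigr).
\]
So the system is balanced with slope $\Delta$. Along a subsequence, $\mu/\sqrt v$ converges to some $\mu_*$, and Lemma~\ref{l:surv} applies.

\emph{Central limit.} Put $V=vy_s^2/x^2\asymp\kappa$. Fix a real $z$ and define $x'$ by $x'+r=y_se^{z/\sqrt V}$, so that $\log(x'/x)=(z+o(1))/\sqrt v$. Since $d\theta/d\log x=-\rho$ and $h(\theta)\rho|\nu'|=v$, every $x''$ between $x$ and $x'$ satisfies
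\[
\mu(x'')=\mu+v\log(x''/x)+o(\sqrt v).
\]
In particular, the system at $x'$ is also balanced with slope $\Delta$. We apply Lemmas~\ref{l:exact} and~\ref{l:surv} at $x$ and at $x'$, and then~\eqref{e:F}:
\[
\EE\bigl[e^{zJ/\sqrt V}\bigm|\mathcal S\bigr]\sim\frac{F(x')}{F(x)}\to e^{z\mu_*+z^2/2}.
\]
Given $\mathcal S$, the variable $J/\sqrt V$ thus converges to a Gaussian of mean $\mu_*$ and variance $1$.

\emph{Smoothing.} After $w_0=\lceil r/2\rceil$ backward steps, set aside $H=\lfloor\Delta r/8\rfloor$ particles. Outside $\mathcal D$, we have $R_w>H$ for $w_0\le w\le r$, so all later removals can be made among the other particles. On $\mathcal S\setminus\mathcal D$, the variable $B_s$ therefore has an independent summand, namely a sum of $H$ geometric variables of parameter $y_{n-w_0}/y_s$.

We have $1-y_{n-w_0}/y_s\asymp\rho$ and $H\rho\asymp\kappa$. The characteristic function of this summand thus has modulus at most $e^{-c\kappa t^2}$ on $[-\pi,\pi]$. By Fourier inversion, $\PP(\mathcal S\setminus\mathcal D,J=j)$ changes by $O(p\Delta/\kappa)$ when $j$ changes by $1$. Also $\PP(\mathcal S\cap\mathcal D)=o(p\Delta/\sqrt V)$. Averaging over $|j|\le\epsilon\sqrt V$ and letting $\epsilon\to0$, we obtain
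\[
\PP(\mathcal S,J=0)\sim p\Delta\,e^{-\mu_*^2/2}/\sqrt{2\pi V}.
\]
Lemma~\ref{l:exact} concludes the proof.
\end{proof}

\begin{theorem}\label{t:main}
Let $n$ and $d_1,\dots,d_m\ge2$ be arbitrary, with excess $k\to\infty$. Let $\theta$ be the unique solution of $\nu(\theta)=n$, and $\xi=e^{-\theta}$. Then $G(n,\dd)$ is connected with probability
\begin{equation}\label{e:main}
\frac{C(n,\dd)}{n^l}\sim\Delta\sqrt{\frac n{\theta|\nu'(\theta)|}}\;\xi^{n\xi/(1-\xi)}\,(1-\xi)^{n-l}\prod_{i=1}^m(1-\xi^{d_i}).
\end{equation}
\end{theorem}

\begin{proof}
If $\theta\le1$, then $k=\sum(a_i-\nu_{d_i})\asymp v$ by~\eqref{e:small}. If $\theta\ge1$, then $\Delta\asymp1$ and $v\asymp x$. When $v\to\infty$, both $n$ and $x$ tend to infinity, and Stirling's formula gives
\begin{equation}\label{e:stir}
\frac{n!}{(x+1)\cdots(x+n)}\sim\sqrt{2\pi n\xi}\,\rho^n\xi^x .
\end{equation}
Lemma~\ref{l:local} with $\mu=0$ is then~\eqref{e:main}.

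There remains the case where $\theta\ge1$ and $x$ is bounded. As $k\to\infty$, this forces $\theta\to\infty$. Then $l=n\theta(1+O(\xi))$, $\Delta\to1$ and $\theta|\nu'|\sim n$, so the right side of~\eqref{e:main} is $e^{-x}+o(1)$. Since $ne^{-l/n}=x+o(1)$, this is also the probability that no vertex is isolated, by the classical coupon collector estimate.

We exclude the other small components. Let $u=j/n\le1/2$. A given set of $j$ vertices is a union of components with probability
\[
\prod_i\bigl(u^{d_i}+(1-u)^{d_i}\bigr)\le\bigl(u^2+(1-u)^2\bigr)^{l/2}\le e^{-lu(1-u)}.
\]
This settles the case of bounded $n$. Otherwise we use $l/n\ge\log n-C$. The union bound for size $j$ is then at most $C_1^j/j!$ for $j\le n/\log n$, and at most $(C_1n^{-1/2}\log n)^j$ for larger $j$. So only bounded $j$ matter. For fixed $j$, the expected number of such sets that contain an edge is at most $n^j(1-u)^l(e^{4lu^2}-1)=o(1)$.
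\end{proof}

We now turn to simple hypergraphs. With $m_2$ the number of edges of size $2$, put
\[
\Xi_0=\frac1{2n}\sum_ia_id_i+\frac{m_2^2}{n^2},\qquad\Xi=\frac12\sum_ia_ib_{d_i}+\frac{m_2^2}{N^2-x^2}.
\]

\begin{corollary}\label{c:simple}
Suppose that $k\to\infty$, and that either $\sum d_i^2=O(n)$ or the sizes are bounded. A uniform simple hypergraph with $n$ vertices and edge sizes $\dd$, if one exists, is connected with probability asymptotic to $e^{\Xi_0-\Xi}$ times~\eqref{e:main}.
\end{corollary}

\begin{proof}
Suppose first that $\sum d_i^2=O(n)$, so that $\theta$ is bounded. A \emph{defect} is a pair of slots of one edge that hold the same vertex, or a bijection between the slots of two edges that preserves their contents. The number of defects in $G(n,\dd)$ is asymptotically Poisson with mean $\Xi_0$. Indeed, in its factorial moments, overlapping defects and bijections between edges of size at least $3$ contribute $o(1)$.

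Imposing a family of defects amounts to deleting slots or edges. Adding a slot or an edge preserves connectivity, so conditioning on connectivity does not increase the probability of any family. The same terms therefore remain negligible.

Each remaining defect shortens an edge by one slot or deletes an edge of size $2$. An edge left with one slot is dropped, and contributes a factor $c_1=n$. These operations change $\mu$, $v$ and $n\theta\Delta$ by $O(1)$. By Lemma~\ref{l:local}, they multiply the count by $(1+o(1))c_{d-1}/c_d$ and $(1+o(1))/c_2$ respectively. Two defects in one edge matter only when $d\to\infty$, in which case $c_{d-1}/c_d\sim1/N$. The factorial moments thus factorize, and the conditional number of defects is asymptotically Poisson with mean $\Xi$. Bayes' formula gives the result.

It remains to treat bounded sizes with $\theta\to\infty$, where $\Xi_0-\Xi=O(\theta^2\xi)=o(1)$. Complete each edge of $G(n,\dd)$ at random to a set of the right size, and resample duplicates. This produces a uniform simple hypergraph and preserves connectivity, which gives the lower bound.

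For the upper bound we may assume $\theta\le2\log n$, since otherwise~\eqref{e:main} tends to $1$. Generate the simple hypergraph by drawing edges and rejecting those that create a defect. The numbers of rejections are independent of the result, and have mean $O(\theta^2)$. With high probability, $\lceil\theta^3\rceil$ additional edges of each size suffice. Since $\theta^3\xi\to0$, adding these edges to $G(n,\dd)$ multiplies its probability of being connected by $1+o(1)$. This follows from Lemma~\ref{l:local}, or from the value $e^{-x}+o(1)$ when $x$ is bounded.
\end{proof}

When all edges have the same fixed size, this is the formula stated in~\cite{BR2}, which combines the results of \cite{BCM,BCK,BR1,BR2}.

\section{Connected Hypergraphs with Fixed Excess}\label{s:fixed}

To cover every excess, we adapt the area argument of Spencer~\cite{S}. Let the $U_i$ be independent and uniform on $[0,1]$, and set
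\[
X(u)=\sum_ia_i(\one_{U_i\le u}-u),\qquad\mathcal A=\int_0^1X-\inf X .
\]

\begin{theorem}\label{t:fixed}
For fixed $k\ge-1$, $n\to\infty$ and arbitrary sizes,
\[
C(n,\dd)\sim(n-1)!\,n^{m+k}\,\frac{\EE\mathcal A^{k+1}}{(k+1)!}\prod_id_i .
\]
\end{theorem}

\begin{proof}
Explore as in Lemma~\ref{l:exact}, but from vertex $1$, with one fictitious active slot. Let $\delta_t$ be the number of active slots removed at step $t$ besides the selected one. Then $C(n,\dd)/(n-1)!$ is the sum of
\[
\prod_i\binom{d_i}{Z_i}\prod_t\binom{A_{t-1}-1}{\delta_t}
\]
over the choices with $\sum\delta_t+\sum(a_i-Z_i)=k+1$ and $A_t>0$ for $t<n$.

The increments of $A$ sum to $-1$, so exactly one of their $n$ cyclic shifts satisfies the positivity condition. We may therefore drop this condition, compute $A$ in that shift, and divide by $n$. Write $T_i=\lceil nU_i\rceil$. The height after step $t$ is then $X(t/n)-\inf X+O(1)$, and these heights sum to $n\mathcal A+O(n)$.

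By Vandermonde's identity, the terms with all $Z_i=a_i$ contribute $\prod d_i$ times $(n\mathcal A+O(n))^{k+1}/(k+1)!$. As $\binom d{a-j}\le da^j$, the other terms contribute $\prod d_i$ times $O(n^{k+1}(\mathcal A+1)^k)$. Finally, Khintchine's inequality gives $\EE\mathcal A\ge\frac12\EE|X(1/2)|\gtrsim\sqrt n$. By H\"older's inequality, the errors are negligible after averaging over the $n^m$ choices of $(T_i)$.
\end{proof}

If $\max a_i^2=o(\sum a_i^2)$, then $X/(\sum a_i^2)^{1/2}$ converges to a Brownian bridge~\cite{K}. The rescaled $\mathcal A$ converges to the area under a Brownian excursion~\cite{V}, whose moments give Wright's constants~\cite{S}.

\section{Structure of Hypergraphs in the Critical Window}\label{s:window}

In this section, $\lambda=\sum d_ia_i/n$ and $\gamma=\sum d_ia_i^2/n$.

\begin{lemma}\label{l:sub}
If $\lambda<1$, the probability that $G(n,\dd)$ has a complex component is
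\[
\lesssim\frac{(1+\gamma)^2}{n(1-\lambda)^3}+\frac{n+\sum d_i^4}{n^2(1-\lambda)^2}.
\]
\end{lemma}

\begin{proof}
The incidence graph of a complex component contains a connected subgraph with one more link than nodes and minimum degree $2$. It consists of two nodes of degree $3$ and three paths, or of one node of degree $4$ and two paths. The expected number of copies of a given shape is at most $1/n$ times a product over its edge nodes. An edge node of degree $j$ contributes $\sum_id_i(d_i-1)\cdots(d_i-j+1)/n$. Summing over its length, each path contributes at most $1/(1-\lambda)$.
\end{proof}

The next proof is Aldous' method~\cite{A}. It was applied to uniform hypergraphs in~\cite{BR0}, and related results for the bipartite configuration model are in~\cite{Cl}. We do not need $\gamma$ to be bounded.

\begin{theorem}\label{t:window}
Put $\chi=(n\gamma)^{1/3}$. Suppose that $\max d_i=o(\chi)$ and $\lambda=1+(y+o(1))\chi^2/n$ for a fixed real $y$. Then the numbers of components of $G(n,\dd)$ with excess $1,2,\dots$ have a joint limit law that depends only on $y$. It is the law found in \cite{JKLP} for graphs with $\frac n2(1+yn^{-1/3})$ edges. The same holds for simple hypergraphs.
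\end{theorem}

\begin{proof}
Since $\gamma\le\lambda\max a_i$, we have $\chi^2=o(n)$. Explore as in Theorem~\ref{t:fixed}, restarting at the smallest unexplored vertex whenever no slot is active. The times $T_i$ are independent, with $\PP(T_i>t)=(1-t/n)^{d_i}$. We work on the time scale $t=un/\chi$, with $u$ bounded.

The increasing process $\sum_{T_i\le t}d_ia_i$ has mean $t(\gamma+\lambda)+o(\chi^2)$ and variance $o(\chi^4)$. Uniformly, in probability,
\[
\lambda_t:=\sum_{T_i>t}\frac{d_ia_i}{n-t}=1+(y-u+o(1))\frac{\chi^2}n .
\]
The walk $\sum a_i\one_{T_i\le t}-t$ has drift $\lambda_t-1+O(\gamma/n)$ and conditional variance $(1+o(1))\gamma$. The centred fourth moments of its increments sum to $o(\chi^4)$. By the martingale central limit theorem, the walk divided by $\chi$ converges to $W(u)+yu-u^2/2$, where $W$ is a Brownian motion.

Mark each removal of a slot that is neither the selected slot nor the first slot lost by a newly found edge. A component with $j$ marks has excess $j-1$. Marks occur at rate $(1+o(1))A_t/n+O(1/n)$, so their number is tight. Hence $A_t/\chi$ converges to the above limit reflected at its minimum, and the marks converge to a Poisson process with this intensity. Two marks in one excursion belong to the same component. Two marks in different excursions are separated by a strict new minimum, hence by a restart. The excesses of the components started before a fixed $u$ therefore have a limit law depending only on $y$ and $u$.

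At the first restart after $u$, the unexplored part is again of the form $G(n',\dd')$. By Lemma~\ref{l:sub}, for $u>y$ it has a complex component with probability $O((u-y)^{-3})+o(1)$. Letting $u\to\infty$ proves the existence of a limit law, and the case of graphs identifies it.

Finally, the explored part has no defect with high probability. Conditionally on it, the unexplored part is simple with probability $e^{-\Xi_0}+o(1)$, which is bounded away from $0$. So conditioning on simplicity does not change the limit.
\end{proof}

In $\HG_{n,k}$ with $k=(\Lambda-1)n+zn^{2/3}$, the hypotheses hold in probability, with $\gamma\to1+\tau^2\Omega'''(\tau)$ and $y=\gamma^{1/3}z/(1-\Lambda)$. This recovers \cite[Theorem 11]{dP} without the aperiodicity assumption.

\section{The Giant Component}\label{s:giant}

We fix the weights $(\omega_t)$, and let $q=\gcd\{t-1:\omega_t>0\}$. Given $N$, $\zeta$ and $\theta$, consider the random list $\dd$ with independent Poisson numbers of edges of each size $t$, of means
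\[
M_t=N\omega_t\zeta^{t-1}(1-\xi^t)/t!\,.
\]
Write $\av f=\sum M_tf_t$, $a_t=t-1$, $e_t=a_t-\nu_t(\theta)$ and $h=h(\theta)$. With $n=N\rho$, set
\[
\bar\Delta=\frac{\av{\nu(1-h(a\theta))}}n,\qquad
\Sigma=\begin{pmatrix}\av{a^2}&\av{ae}\\ \av{ae}&\av{e^2}+\xi\theta\av{|\nu'|}/h^2\end{pmatrix}.
\]
Let $\varphi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Put $S=\sum a_i$ and $Q(\dd)=C(n,\dd)/(n!F(x))$.

\begin{lemma}\label{l:av}
Let $\zeta\asymp1$, $\theta=O(1)$ and $n\theta^2\to\infty$. Suppose that $q$ divides $n+k$, and that
\[
X=n+k-\av a=O(\sqrt n),\qquad Y=k-\av e=O(\theta\sqrt n).
\]
Then $\EE[Q(\dd);S=n+k]\sim q\bar\Delta\,\varphi_\Sigma(X,Y)/h$.
\end{lemma}

\begin{proof}
Let $E=\sum e_{d_i}$. On the event $S=n+k$, we have $\mu=h(k-E)$. By moment bounds, $E$, $\Delta$ and $v$ are within a factor $1+O(n^{-1/4})$ of their means, except with probability $O(n^{-10})$. The exceptional lists are negligible, because Lemma~\ref{l:exact} gives $Q\le1/(\xi\rho)=O(\sqrt n)$.

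For the other lists, $v\asymp n\theta^2$, and by~\eqref{e:small} the root of $\nu=n$ is $(1+o(1))\theta$. By~\eqref{e:F}, the value of $F$ at this root is at most $(1+o(1))F(x)$. Lemma~\ref{l:local} at the root thus gives $Q\lesssim\bar\Delta/\sqrt v$. The same lemma at $\theta$ gives $Q\sim\bar\Delta e^{-\mu^2/2v}/\sqrt{2\pi v}$ when $\mu=O(\sqrt v)$.

The pair $(S,E)$ has characteristic function $\exp\av{e^{i(ua+we)}-1}$. We have $\av{a^2}\asymp n$ and $\av{e^2}\lesssim n\theta^4$. For $w=O(1/(\theta\sqrt n))$ and $|u|\le\pi/q$, its modulus is therefore $O(e^{-cnu^2})$, and it has the usual Gaussian expansion for $u=O(1/\sqrt n)$. Fourier inversion in $u$ gives a joint limit theorem, local in $S$ and weak in $E/(\theta\sqrt n)$. Integrating the bounded estimate of $Q$ against this limit adds $v/h^2$ to the variance of $E$, which proves the lemma.
\end{proof}

For $\zeta>\tau$, concavity shows that the equation
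\begin{equation}\label{e:giant}
\theta=\Omega'(\zeta)-\Omega'(\zeta e^{-\theta})
\end{equation}
has a unique positive root, and $\theta\asymp\zeta-\tau$ for bounded $\zeta$. Direct summation gives
\begin{equation}\label{e:means}
\av a=N\bigl(\Psi(\zeta)-\xi\Psi(\zeta\xi)\bigr),\qquad\av\nu-n=\frac xh\bigl(\Omega'(\zeta)-\Omega'(\zeta\xi)-\theta\bigr).
\end{equation}
At the root, $\av\nu=n$ and $\bar\Delta=1-\zeta\xi\Omega''(\zeta\xi)$. As $\zeta$ runs over $(\tau,\infty)$, the ratio $\av e/n$ varies continuously from $0$ to $\infty$.

\begin{theorem}\label{t:chg}
Let $k\to\infty$ with $k=O(n)$ and $q\mid n+k$. Choose $\zeta$ and $\theta$ satisfying~\eqref{e:giant} and $\av a=n+k$. The total weight of the connected hypergraphs with $n$ vertices and excess $k$ is asymptotic to
\[
\frac{q\bar\Delta}h\sqrt{\frac{n\xi}{2\pi\det\Sigma}}\;\rho^n\xi^x\Bigl(\frac N\zeta\Bigr)^{n+k}\exp\Bigl(N\frac{\Omega(\zeta)-\Omega(\zeta\xi)}\zeta\Bigr).
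\]
\end{theorem}

\begin{proof}
We have $M_t=\omega_tc_t(\zeta/N)^{t-1}/t!$. So the total weight is exactly
\[
\frac{n!}{(x+1)\cdots(x+n)}\Bigl(\frac N\zeta\Bigr)^{n+k}e^{\av1}\,\EE[Q(\dd);S=n+k].
\]
Apply~\eqref{e:stir} and Lemma~\ref{l:av}, with $X=Y=0$ and $n\theta^2\asymp k$.
\end{proof}

We now consider $\HG_{N,k^*}$, where $q\mid N+k^*$ and $k^*=(\Lambda-1+\varepsilon)N$. Define $\zeta$ by $\Psi(\zeta)=\Lambda+\varepsilon$ and $\theta$ by~\eqref{e:giant}. At these values, put
\[
n_0=N\rho,\qquad k_0=\av e,\qquad\sigma^2=N\sum_t(t-1)^2\omega_t\frac{\zeta^{t-1}}{t!}.
\]
Let $\mathbf u$ be the first column of $\Sigma$, and let $(\mathsf X,\mathsf Y)$ be a centred Gaussian vector with covariance $\Sigma-\mathbf u\mathbf u^T/\sigma^2$. Let $f$ be the density of
\[
\bigl(h(\mathsf X-\mathsf Y)/\bar\Delta,\ (1-h)\mathsf X+h\mathsf Y\bigr).
\]

\begin{theorem}\label{t:giant}
Suppose that $\varepsilon=O(1)$ and $\varepsilon^3N\to\infty$. With high probability, $\HG_{N,k^*}$ has exactly one complex component. Uniformly for
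\[
n-n_0=O\bigl(\sqrt{N/\varepsilon}\bigr),\qquad k-k_0=O\bigl(\sqrt{\varepsilon^3N}\bigr),\qquad q\mid n+k,
\]
the probability that this component has $n$ vertices and excess $k$ is asymptotic to $q\,f(n-n_0,k-k_0)$. Here $n_0\asymp\varepsilon N$ and $k_0\asymp\varepsilon^3N$. The same holds for simple hypergraphs.
\end{theorem}

\begin{proof}
Fix $n$ and $k$ in this range, and now take $\xi=1-n/N$. Mark each edge of size $t$ with probability $1-\xi^t$. Condition on all the sizes, and consider a sublist $\dd$ whose complement has total size $l'$. The expected number of components with $n$ vertices and exactly these edges is
\[
\binom Nn\frac{C(n,\dd)\,x^{l'}}{N^{l+l'}}=Q(\dd)\,\PP(\text{exactly these edges are marked}).
\]
Before conditioning on the excess, the marked and unmarked edges form independent Poisson lists. Let $S'$ be the sum of the $a_i$ over the unmarked list. The expected number of components with $n$ vertices and excess $k$ is then
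\begin{equation}\label{e:count}
\EE[Q(\dd);S=n+k]\ \frac{\PP(S'=N+k^*-n-k)}{\PP(S+S'=N+k^*)}.
\end{equation}

By~\eqref{e:means}, the derivatives of $\av a$ and $\av\nu-n$ with respect to $n$, at $n_0$, are $1-\bar\Delta$ and $-\bar\Delta/h$. The second derivatives of $\av a$ and $\av e$ are $O(1/N)$ and $O(\varepsilon/N)$, since $\av e/N$ is a smooth function of $\theta$ that vanishes to order $3$ at $0$. The quantities of Lemma~\ref{l:av} are therefore
\begin{align*}
X&=(k-k_0)+\bar\Delta(n-n_0)+O(1/\varepsilon),\\
Y&=(k-k_0)-\bar\Delta(1/h-1)(n-n_0)+O(1),
\end{align*}
with coefficients evaluated at $n_0$. The errors are negligible on the scales $\sqrt{\varepsilon N}$ and $\sqrt{\varepsilon^3N}$. The linear part has determinant $\bar\Delta/h$, and its inverse is the map that defines $f$.

By the local limit theorem for $S'$ and $S+S'$, the last factor of~\eqref{e:count} turns $\varphi_\Sigma$ into the density of $(\mathsf X,\mathsf Y)$. Lemma~\ref{l:av} thus shows that~\eqref{e:count} is asymptotic to $qf(n-n_0,k-k_0)$.

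Given such a component, the rest of the hypergraph is $G(x,\dd')$, where $\dd'$ is the unmarked list. Except with probability $O(N^{-10})$, this list satisfies $\sum d_ia_i/x=1-\bar\Delta+o(\varepsilon)$ and $\sum d_i^4=O(N)$, where $\bar\Delta\asymp\varepsilon$. By Lemma~\ref{l:sub}, the rest has a complex component with probability $O(1/(\varepsilon^3N))$. So~\eqref{e:count} is also asymptotic to the probability that there is exactly one complex component, with $n$ vertices and excess $k$. These events are disjoint, and the pairs $(n,k)$ range over a lattice of index $q$. Their total probability is a Riemann sum for $f$, which tends to $1$ as the range is enlarged.

For simple hypergraphs, the sums that define $\Xi$ and $\Xi_0$ are concentrated in the same way. By the proof of Corollary~\ref{c:simple}, the component and the rest are simple with probabilities asymptotic to
\[
\exp\Bigl(-\frac{\zeta\Omega''(\zeta)-\zeta\xi\Omega''(\zeta\xi)}2-\frac{\omega_2^2\zeta^2(1-\xi^2)}4\Bigr),\quad
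\exp\Bigl(-\frac{\zeta\xi\Omega''(\zeta\xi)}2-\frac{\omega_2^2\zeta^2\xi^2}4\Bigr).
\]
Their product does not depend on $\xi$, and is asymptotic to the probability that the whole hypergraph is simple.
\end{proof}

For constant $\varepsilon$, this proves the conjecture of \cite[Section 8]{dP}.

\section{Future Directions}

Theorems~\ref{t:main} and~\ref{t:fixed} put no restriction on the sizes, but Corollary~\ref{c:simple} does. We have not counted connected simple hypergraphs when the sizes are unbounded and $\sum d_i^2/n\to\infty$. Repeated vertices inside edges are then numerous, and forbidding them seems to require a different exploration.

The relative error in Theorem~\ref{t:main} tends to $0$ uniformly as $k\to\infty$, but we give no rate. It would also be natural to extend Theorem~\ref{t:giant} to weights that depend on the number of vertices. Lemma~\ref{l:local} applies to them unchanged, so only the averaging over the sizes would need new work.

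\end{document}
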